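\documentclass[]{article}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\FT}{\mathcal{F}_{\mathcal{T}_k}}

\title{Wadge Degrees of $\omega$-Regular $k$-Partitions\\
via Limits in Labeled Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of V.~Selivanov's theorem that the Wadge
degrees of the $\omega$-regular $k$-partitions, and also of the aperiodic ones,
are ordered like the finite forests labeled by $k$-labeled trees. The proof
treats forests and automata alike, as finite structures in which sequences may
converge. Its only outside ingredient is the Baire category theorem. The
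reductions it produces are finite-state, so the agreement of Wadge reducibility
with its automatic versions follows without any determinacy theorem.

{\em Keywords.} Wadge reducibility, regular $k$-partition, Muller acceptor,
aperiodic automaton, iterated labeled forest, Baire category.
\end{abstract}

\section{Introduction}\label{in}

W.~Wadge \cite{wad} classified the Borel sets of infinite words up to continuous
reducibility. For the regular $\omega$-languages, K.~Wagner \cite{wag79} obtained
such a classification from two relations between the cycles of an automaton,
reachability and inclusion. His hierarchy was later given algebraic and
game-theoretic treatments \cite{cp99,cd09}, and an aperiodic counterpart
\cite{s08}.

When sets are replaced by partitions into $k>2$ parts, the degrees are no longer
almost linearly ordered, and labeled forests take over the role of ordinals
\cite{he93,s17,km19}. V.~Selivanov showed that the degrees of the regular
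$k$-partitions, as well as those of the aperiodic ones, are described by the
finite forests whose labels are $k$-labeled trees. The result was announced with
sketches in \cite{s11,s20} and proved in \cite{s23}. The more recent work of
V.~Podolskii and V.~Selivanov \cite{ps24} takes it as a starting point for
efficient algorithms.

The proof in \cite{s23} has several layers. It builds a partition for each forest
by Wadge-style operations, and checks aperiodicity through first-order
definability. That these partitions are ordered like the forests is imported
from the Wadge theory of $k$-partitions \cite{s17}. That they exhaust the degrees
is shown with fine hierarchies over several bases, the reduction property, and an
induction over minimal forests and their obstruction sets \cite{s12}.

In this paper we prove the theorem without these tools. A labeled forest and the
set of cycles of an acceptor are both finite labeled structures with two orders.
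In any such structure $P$ we define convergent sequences, and let $\lambda_P$
send a sequence to the label of its limit. Morphisms give reductions between
these functions, simply by acting on each term. For forests the converse follows
from the Baire category theorem. Three explicit constructions complete the proof:
$P$ can be unfolded to a forest without changing the degree of $\lambda_P$; an
acceptor has the same degree as its structure of cycles; and every forest is
equivalent to the structure of cycles of an aperiodic acceptor.

Several ingredients have earlier sources. The two orders on cycles, and the
construction of words by joining cycles, come from \cite{wag79}. The
$k$-acceptors, the presentation of iterated forests by two orders, and the plan
of naming a degree by the unfolded structure of cycles are Selivanov's
\cite{s11,s12,s23}. Reading a forest as a scheme for revising guesses is a theme
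of \cite{km19}. Our ways of following a run adapt the latest appearance record
\cite{gh82}, and are related to Zielonka trees \cite{z98} and to the alternating
cycle decomposition \cite{ccfl}. The category argument is a variant of the locking
sequence argument of \cite{bb75}. What we contribute is the passage through the
functions $\lambda_P$ and the resulting direct proofs. No result of the papers
just mentioned is assumed.

Section~\ref{prel} fixes the terminology on automata. Section~\ref{forests}
introduces the functions $\lambda_P$ and compares them. The theorem is stated and
proved in Section~\ref{regular}. Section~\ref{compl}, which is not needed for the
theorem, derives two effective consequences.

Throughout, $k\geq2$ and $\bar k=\{0,\ldots,k-1\}$. A {\em $k$-partition} of a
set is a function from it to $\bar k$. For a finite set $Y$ we write $Y^*$, $Y^+$
and $Y^\omega$ for the sets of finite, nonempty finite and infinite words over
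$Y$. The set $Y^\omega$ has the product topology, and its subsets have the induced
topology. We use the Baire category theorem in the following form (see
\cite{ke}): if a nonempty $G_\delta$ subset $K$ of a compact metrizable space is
covered by countably many relatively closed sets, then one of them has nonempty
interior in $K$.

\section{Acceptors and reducibility}\label{prel}

\subsection{Muller $k$-acceptors}\label{accept}

Let $X$ be any finite alphabet with at least two letters, two of which we call
$0$ and $1$. An {\em automaton} $\M$ has a finite set $Q$ of states, an initial
state, and a transition function $(q,a)\mapsto q\cdot a$ from $Q\times X$ to $Q$,
extended to words as usual. It is {\em aperiodic} if $q\cdot u^n=q$ implies
$q\cdot u=q$, for all $q\in Q$, $u\in X^+$ and $n>0$.

For $\xi\in X^\omega$, let $f_\M(\xi)$ be the set of states visited infinitely
often by the run of $\M$ on $\xi$. The values of $f_\M$ are the {\em cycles} of
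$\M$, and $C_\M$ is the set of all cycles. Equivalently, a cycle is the set of
states of a closed walk of positive length that is reachable from the initial
state. A language is {\em regular} if it equals $f_\M^{-1}(\mathcal{E})$ for some
$\M$ and $\mathcal{E}\subseteq C_\M$, and {\em aperiodic} if $\M$ can be chosen
aperiodic. The class $\mathcal{R}_k$ (resp.\ $\mathcal{A}_k$) consists of the
$k$-partitions $L$ of $X^\omega$ whose parts $L^{-1}(i)$ are all regular (resp.\
aperiodic). Thus $\mathcal{A}_k\subseteq\mathcal{R}_k$.

A {\em $k$-acceptor} is an automaton $\M$ together with a map $A:C_\M\to\bar k$.
It recognises the partition $A\circ f_\M$, which is regular, and is aperiodic if
$\M$ is. Conversely, every $L\in\mathcal{R}_k$ is recognised by a $k$-acceptor.
Indeed, let $\M$ be the product of automata $\M_i$ for the parts of $L$. Then
$f_\M(\xi)$ projects onto each $f_{\M_i}(\xi)$, and so determines $L(\xi)$. If
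all $\M_i$ are aperiodic then clearly so is $\M$.

\subsection{Wadge reducibility}

Let $L$ and $L'$ be $k$-partitions of topological spaces $Y$ and $Y'$. We write
$L\leq_{CA}L'$ if $L=L'\circ g$ for some continuous $g:Y\to Y'$, called a
{\em reduction}. This is a preorder, and $\equiv_{CA}$ is the associated
equivalence. For $Y=Y'=X^\omega$ it is the Wadge reducibility, in the notation of
\cite{wag79,s23}.

\section{Labeled forests and limits}\label{forests}

\subsection{Iterated labeled forests}\label{lab}

A {\em forest} is a finite nonempty poset in which the elements below any given
element form a chain. A {\em tree} is a forest with a least element. For forests
$F,F'$ with labelings $t,t'$ into a preorder, $F\leq_hF'$ means that some monotone
map $h:F\to F'$ satisfies $t(\tau)\leq t'(h(\tau))$ for all $\tau\in F$. Let
$\mathcal{T}_k$ be the set of trees labeled in the antichain $\bar k$, and let
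$\FT$ be the set of forests labeled in $(\mathcal{T}_k;\leq_h)$.

It is convenient to flatten the two levels. A {\em 2-poset} is a finite nonempty
set $P$ with a preorder $\leq_0$, a partial order $\leq_1$ and a labeling
$\ell:P\to\bar k$, such that
\begin{itemize}\itemsep0mm
\item $x\leq_1y$ implies $x\equiv_0y$, that is, $x\leq_0y\leq_0x$;
\item every $\equiv_0$-class, called a {\em block}, has a $\leq_1$-least element,
called its {\em root}.
\end{itemize}
We write $r(x)$ for the root of the block of $x$, and put
$H_x=\{y\in P\mid x\leq_1y\}$. A {\em morphism} of 2-posets is a map preserving
$\leq_0$, $\leq_1$ and the labels; $P\leq_hP'$ means that there is a morphism from
$P$ to $P'$. A {\em 2-forest} is a 2-poset whose blocks are trees under $\leq_1$
and form a forest under $\leq_0$.

An element $(F,t)$ of $\FT$ becomes a 2-forest if we take the trees $t(\tau)$,
made disjoint, as blocks, and order the blocks as in $F$. Up to isomorphism, every
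2-forest arises in this way. A morphism sends blocks into blocks. Between
2-forests it therefore amounts to a monotone map $h$ together with a witness of
$t(\tau)\leq_ht'(h(\tau))$ for each $\tau$. So the two meanings of $\leq_h$ agree,
and we identify $\FT$ with the class of 2-forests.

The other example we need is the set $C_\M$ for a $k$-acceptor $(\M,A)$. Its
labeling is $A$. We put $c\leq_0d$ if the states of $d$ are reachable from those
of $c$, and $c\leq_1d$ if $c\supseteq d$. This is a 2-poset, the root $r(c)$ being
the strongly connected component that contains $c$.

\subsection{Limits and morphisms}

Let $P$ be a 2-poset. A finite or infinite word $x_0x_1\cdots$ over $P$ is
{\em ascending} if $x_0\leq_0x_1\leq_0\cdots$. An infinite word {\em converges to}
$x$ if it is ascending and
\[
x\leq_1x_n\ \text{ for all but finitely many } n,\qquad
x=x_n\ \text{ for infinitely many } n.
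\]
The limit is unique because $\leq_1$ is antisymmetric. Let
$S(P)\subseteq P^\omega$ be the space of convergent sequences, and define
\[
\lambda_P:S(P)\to\bar k,\qquad \lambda_P(\alpha)=\ell(\lim\alpha).
\]
For instance, let $P=\{x,y\}$ with $\ell(x)=0$ and $\ell(y)=1$. If $x<_0y$, then
$\lambda_P$ tests whether $y$ ever occurs. If $x<_1y$, it tests whether $x$ occurs
only finitely often.

\begin{Lemma}\label{easy}
If $P\leq_hP'$ then $\lambda_P\leq_{CA}\lambda_{P'}$.
\end{Lemma}

{\em Proof.} If $\varphi$ is a morphism and $x_0x_1\cdots$ converges to $x$, then
$\varphi(x_0)\varphi(x_1)\cdots$ converges to $\varphi(x)$, which has the same
label as $x$. \qed

\begin{Proposition}\label{baire}
Let $F$ be a 2-forest and $P$ a 2-poset. If $\lambda_F\leq_{CA}\lambda_P$ then
$F\leq_hP$.
\end{Proposition}

{\em Proof.} Let $g:S(F)\to S(P)$ be a reduction. Say that a triple
$(v,n,y)\in F^*\times\omega\times P$ {\em locks} an element $x\in F$ if $vx$ is
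ascending, $\ell(y)=\ell(x)$, and
\begin{itemize}\itemsep0mm
\item[(a)] $g(\alpha)(n)=y$ for all $\alpha\in S(F)\cap vF^\omega$;
\item[(b)] $y\leq_1g(\alpha)(j)$ for all $\alpha\in S(F)\cap vH_x^\omega$ and all
$j\geq n$.
\end{itemize}

{\em Claim. If $u\in F^*$, the word $ux$ is ascending, and $m<\omega$, then $x$ is
locked by a triple $(v,n,y)$ with $v\in uH_x^*$ and $n\geq m$.}

Let $K$ be the set of words in $uH_x^\omega$ in which $x$ occurs infinitely often.
It is a dense $G_\delta$ subset of the compact space $uH_x^\omega$. Its members
converge to $x$, so their images under $g$ converge to elements labeled $\ell(x)$.
Hence $K$ is covered by the countably many sets
\[
E_{n,y}=\{\alpha\in S(F)\mid g(\alpha)(n)=y
\text{ and } y\leq_1g(\alpha)(j)\text{ for all }j\geq n\},
\]
where $n\geq m$ and $\ell(y)=\ell(x)$. These sets are closed in $S(F)$. By Baire's
theorem, some $E_{n,y}$ contains $K\cap vH_x^\omega$ for some $v\in uH_x^*$. The
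latter set is dense in $vH_x^\omega$, so $E_{n,y}$ contains
$S(F)\cap vH_x^\omega$. This gives (b), and also $g(vx^\omega)(n)=y$. By
continuity of $g$ at $vx^\omega$, appending sufficiently many copies of $x$ to $v$
secures (a) and keeps (b). The claim is proved.

If $x\in F$ is not a root, its {\em parent} is its immediate $\leq_1$-predecessor.
If $x$ is the root of a non-minimal block, its parent is the root of the block
immediately below. Treating parents first, we use the claim to choose for each $x$
a triple $(v_x,n_x,\varphi(x))$ that locks it. We take $u=v_z$ and $m=n_z$ if $x$
has a parent $z$; here $v_zx$ is ascending because $v_zz$ is and $z\leq_0x$.
Otherwise we take $u$ empty and $m=0$. The map $\varphi$ preserves labels.

Let $z$ be the parent of $x$, and let $\alpha=v_xx^\omega\in S(F)$. Since $\alpha$
extends both $v_z$ and $v_x$, condition (a) gives
\[
g(\alpha)(n_z)=\varphi(z),\qquad g(\alpha)(n_x)=\varphi(x).
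\]
As $n_z\leq n_x$ and $g(\alpha)$ is ascending, $\varphi(z)\leq_0\varphi(x)$. If
moreover $z\leq_1x$, then $H_x\subseteq H_z$. So $\alpha\in v_zH_z^\omega$, and (b)
gives $\varphi(z)\leq_1\varphi(x)$. By transitivity, $\varphi$ preserves $\leq_1$,
and it preserves $\leq_0$ between roots. In particular
$\varphi(x)\equiv_0\varphi(r(x))$ for all $x$, so $\varphi$ preserves $\leq_0$
everywhere. \qed

\subsection{Unfolding}

The {\em unfolding} $U(P)$ of a 2-poset $P$ consists of the pairs $(\Gamma,\pi)$,
where $\Gamma$ is a nonempty $\leq_0$-chain of blocks, and $\pi$ is a
$\leq_1$-chain in the greatest block of $\Gamma$ that contains the root of this
block. Writing $\sqsubseteq$ for ``is an initial segment of'', we put
\begin{align*}
(\Gamma,\pi)\leq_0(\Gamma',\pi')&\iff\Gamma\sqsubseteq\Gamma',\\
(\Gamma,\pi)\leq_1(\Gamma',\pi')&\iff\Gamma=\Gamma'\text{ and }\pi\sqsubseteq\pi',
\end{align*}
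and we label $(\Gamma,\pi)$ by $\ell(\max\pi)$. The initial segments of a chain are
linearly ordered, so $U(P)$ is a 2-forest.

\begin{Proposition}\label{unfold}
$\lambda_{U(P)}\equiv_{CA}\lambda_P$ for every 2-poset $P$.
\end{Proposition}

{\em Proof.} The map $(\Gamma,\pi)\mapsto\max\pi$ is a morphism, so
$\lambda_{U(P)}\leq_{CA}\lambda_P$ by Lemma~\ref{easy}.

Conversely, let $x_0x_1\cdots$ converge to $x$ in $P$. Let $\Gamma_n$ be the set of
blocks of $x_0,\ldots,x_n$, and let
\[
\pi_n=\{r(x_n)\}\cup
\{x_i\mid i\leq n,\text{ and }x_i\leq_1x_j\text{ whenever }i\leq j\leq n\}.
\]
Then $\pi_n$ is a $\leq_1$-chain from $r(x_n)$ to $x_n$. So the pairs
$(\Gamma_n,\pi_n)$ form an ascending sequence in $U(P)$, whose $n$-th term depends
only on $x_0,\ldots,x_n$.

Choose $t$ such that $x_t=x\leq_1x_n$ for all $n\geq t$, and let $n\geq t$. Then
$\Gamma_n=\Gamma_t$ and $r(x_n)=r(x_t)$. An index $i\leq t$ satisfies the condition
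in the definition of $\pi_n$ iff it satisfies the one for $\pi_t$. Indices $i>t$
contribute only elements $\geq_1x=\max\pi_t$. Hence $\pi_t\sqsubseteq\pi_n$, with
equality whenever $x_n=x$. Thus the new sequence converges to $(\Gamma_t,\pi_t)$,
whose label is $\ell(x)$. \qed

\section{The degrees of regular and aperiodic $k$-partitions}\label{regular}

This section proves the following result, which is Theorem~3 of \cite{s23}
(theorem numbers refer to the arXiv version).

\begin{Theorem}[Selivanov]\label{main}
The preorders $(\FT;\leq_h)$, $(\mathcal{A}_k;\leq_{CA})$ and
$(\mathcal{R}_k;\leq_{CA})$ have isomorphic quotient-posets.
\end{Theorem}

It remains to pass from acceptors to 2-posets and back.

\subsection{From acceptors to cycles}

\begin{Proposition}\label{cycles}
$A\circ f_\M\equiv_{CA}\lambda_{C_\M}$ for every $k$-acceptor $(\M,A)$.
\end{Proposition}

{\em Proof.} Let $q_0q_1\cdots$ be the run on $\xi\in X^\omega$, and let
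$c=f_\M(\xi)$. Whenever the state $q_n$ has occurred before, output the cycle
$c_n=\{q_m,\ldots,q_n\}$, where $m<n$ is greatest with $q_m=q_n$. At most $|Q|$
indices are skipped. The output is thus an infinite word that depends continuously
on $\xi$, and it is ascending because $q_n\in c_n$.

We check that it converges to $c$. Take any $t$ so large that the run has left the
states outside $c$ for good and has since visited all of $c$. Then
$c_n\subseteq c$ for every $n>t$. Let $n>t$ be least with
$\{q_{t+1},\ldots,q_n\}=c$. Then $q_n$ does not occur strictly between the times
$t$ and $n$, so $c_n=c$. As $t$ can be arbitrarily large, the limit is $c$. Hence
$A\circ f_\M\leq_{CA}\lambda_{C_\M}$.

For the converse, fix a state $b(d)\in d$ for each cycle $d$. Given
$c_0c_1\cdots\in S(C_\M)$, we build a walk from the initial state in stages. Stage
$n$ travels to $b(c_n)$ and then follows a closed walk of positive length whose set
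of states is $c_n$. For $n>0$ the trip from $b(c_{n-1})$ to $b(c_n)$ is possible
because $c_{n-1}\leq_0c_n$. We impose one rule:
\begin{quote}
if $c_m\supseteq c_{n-1}\cup c_n$ for some $m<n$, take the greatest such $m$ and
make the trip inside $c_m$.
\end{quote}
The words used are fixed in advance, as functions of the at most three cycles
involved. So the word $\xi\in X^\omega$ read along the walk depends continuously on
$c_0c_1\cdots$.

Let $c$ be the limit, and choose $t$ with $c_t=c\supseteq c_n$ for all $n\geq t$.
At each stage $n>t$ the rule applies and selects some $m\geq t$, so the walk stays
in $c$. It visits all of $c$ at each of the infinitely many stages with $c_n=c$.
Thus $f_\M(\xi)=c$, and $\lambda_{C_\M}\leq_{CA}A\circ f_\M$. \qed

\subsection{From forests to aperiodic acceptors}

\begin{Proposition}\label{realise}
For every 2-forest $F$ there is a $k$-acceptor $(\M,A)$ such that $\M$ is
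aperiodic and $F\leq_hC_\M\leq_hF$.
\end{Proposition}

{\em Proof.} Let $F=\{x_0,\ldots,x_{N-1}\}$. The automaton stores an element of
$F$ and counts consecutive zeros. A nonzero letter after exactly $j<N$ zeros
{\em requests} that $x_j$ be stored, and the request is granted if it respects
$\leq_0$. Formally, the states are $s_0,\ldots,s_{N-1}$ and the pairs $(x,j)$ with
$x\in F$ and $0\leq j\leq N$. The initial state is $s_0$. We put
$s_j\cdot0=s_{j+1}$ for $j<N-1$, and let all other transitions from $s_j$ lead to
$(x_j,0)$. Further, for $a\neq0$,
\[
(x,j)\cdot0=(x,\min\{j+1,N\}),\qquad
(x,j)\cdot a=
\begin{cases}
(x_j,0)&\text{if $j<N$ and $x\leq_0x_j$,}\\
(x,0)&\text{otherwise.}
\end{cases}
\]
No $s_j$ lies on a closed walk. The stored element ascends along any walk, so along
a closed walk it stays in one block.

To see that $\M$ is aperiodic, let $q\cdot u^n=q$ with $u\in X^+$ and $n>0$. Then
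$q=(x,j)$ for some $x$ and $j$. If $u$ consists of zeros, then $j=N$ and
$q\cdot u=q$. Otherwise the value of the counter after $u$ does not depend on its
value before $u$. So each of the $n$ copies of $u$ starts with the value $j$, and
all copies make the same requests. On this closed walk a request is granted iff it
names an element of the block of $x$. Hence every copy ends with the same stored
element: the last one requested in that block, or $x$ if there is none. Therefore
$q\cdot u=q\cdot u^n=q$.

The elements stored in the states of a cycle $c$ lie in one block. This block is a
tree, so they have a greatest lower bound $\psi(c)$ under $\leq_1$. Put
$A(c)=\ell(\psi(c))$. If $c\leq_0d$ then $\psi(c)\leq_0\psi(d)$, and if
$c\supseteq d$ then $\psi(c)\leq_1\psi(d)$. So $\psi:C_\M\to F$ is a morphism.

In the other direction, let $\varphi(x)=H_x\times\{0,\ldots,N\}$. For
$y,x_i\in H_x$, the word $0^N10^i1$ leads from $(y,0)$ through all the states
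$(y,j)$ to $(x_i,0)$, without leaving $\varphi(x)$. Also $s_0\cdot0^i1=(x_i,0)$.
Hence $\varphi(x)$ is a cycle. The map $\varphi$ preserves $\leq_0$, because
$(x,0)\cdot0^i1=(x_i,0)$ whenever $x\leq_0x_i$. It preserves $\leq_1$, because
$x\leq_1y$ implies $H_x\supseteq H_y$. It preserves labels, because
$\psi(\varphi(x))=x$. \qed

\subsection{Proof of the theorem}

For $F\in\FT$, let $\rho(F)\in\mathcal{A}_k$ be the partition recognised by the
acceptor of Proposition~\ref{realise}. By Proposition~\ref{cycles} and
Lemma~\ref{easy}, $\rho(F)\equiv_{CA}\lambda_F$. Lemma~\ref{easy} and
Proposition~\ref{baire} now give
\[
F\leq_hG\iff\lambda_F\leq_{CA}\lambda_G\iff\rho(F)\leq_{CA}\rho(G).
\]
Any $L\in\mathcal{R}_k$ is recognised by some $k$-acceptor $(\M,A)$, and
Propositions~\ref{cycles} and~\ref{unfold} give
\[
L\equiv_{CA}\lambda_{C_\M}\equiv_{CA}\lambda_{U(C_\M)}\equiv_{CA}\rho(U(C_\M)).
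\]
So $\rho$ preserves and reflects the order, takes values in
$\mathcal{A}_k\subseteq\mathcal{R}_k$, and meets every degree of $\mathcal{R}_k$.
It therefore induces both isomorphisms. \qed

\section{Computability and automatic reductions}\label{compl}

The same constructions yield two more results of \cite{s23}. The first is
decidability; for efficient algorithms see \cite{ps24}.

\begin{Corollary}\label{decide}
For $k$-acceptors $(\M,A)$ and $(\N,B)$ we have
$A\circ f_\M\leq_{CA}B\circ f_\N$ iff $U(C_\M)\leq_hC_\N$. In particular, this
relation between acceptors is decidable.
\end{Corollary}

{\em Proof.} By Propositions~\ref{cycles} and~\ref{unfold}, the left side is
equivalent to $\lambda_{U(C_\M)}\leq_{CA}\lambda_{C_\N}$. Apply Lemma~\ref{easy}
and Proposition~\ref{baire}. Both 2-posets are finite and can be computed from the
acceptors. \qed

\medskip
A {\em transducer} is an automaton, over any finite alphabet, that prints a finite,
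possibly empty, word on each transition. It is aperiodic if its automaton is. We
write $\leq_{DA}$ (resp.\ $\leq_{AA}$) for reducibility by a function computed by a
transducer (resp.\ an aperiodic transducer). The next statement is Theorem~4 of
\cite{s23}, where it is deduced from the B\"uchi--Landweber theorem and its
aperiodic version.

\begin{Corollary}\label{auto}
On $\mathcal{R}_k$ the relations $\leq_{CA}$ and $\leq_{DA}$ agree. On
$\mathcal{A}_k$ the relations $\leq_{CA}$ and $\leq_{AA}$ agree.
\end{Corollary}

{\em Proof.} A total function on $X^\omega$ computed by a transducer is continuous.
Conversely, let $A\circ f_\M\leq_{CA}B\circ f_\N$, with $\M$ aperiodic in the second
case. By Corollary~\ref{decide} there is a morphism $\varphi:U(C_\M)\to C_\N$. Our
proofs then provide a reduction
\[
X^\omega\longrightarrow S(C_\M)\longrightarrow S(U(C_\M))
\stackrel{\varphi}{\longrightarrow}S(C_\N)\longrightarrow X^\omega .
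\]
It is computed by four transducers in series. Outputs not specified below are empty.
\begin{enumerate}\itemsep0mm
\item The automaton $\M$ prints its run.
\item The second transducer lists the distinct letters it has read, in the order of
their latest occurrences. On reading a letter $q$ already in the list, it prints the
set consisting of $q$ and the later entries. This is the cycle $c_n$ from the first
half of the proof of Proposition~\ref{cycles}.
\item The third stores a set $\Gamma$ of blocks and a set $\pi$ of cycles, both
initially empty. On reading $x$ it adds the block of $x$ to $\Gamma$, replaces $\pi$
by $\{y\in\pi\mid y\leq_1x\}\cup\{r(x),x\}$, and prints $\varphi(\Gamma,\pi)$ if this
is defined. On ascending inputs it stores the pairs $(\Gamma_n,\pi_n)$ from the proof
of Proposition~\ref{unfold}.
\item The fourth keeps the same kind of list as the second. This list and the new
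letter $c_n$ determine the cycles $c_{n-1}$ and $c_m$ from the second half of the
proof of Proposition~\ref{cycles}. It prints the word of stage $n$.
\end{enumerate}
In (2) and (4), a word $u$ moves its own letters to the end of the list, in an order
that depends only on $u$. In (3), it acts on each of the two sets by a map of the
form $Z\mapsto(Z\cap D)\cup E$. In each case $uu$ acts like $u$, so these three
transducers are aperiodic.

Finally, two transducers in series form a transducer on pairs of states, which is
aperiodic if both are. Indeed, let $(p,q)\cdot u^n=(p,q)$. Then $p\cdot u=p$, so the
first transducer prints the same word $w$ on each copy of $u$. Hence $q\cdot w^n=q$,
and so $q\cdot w=q$. \qed

\section{Further questions}

The reductions above may delay their output, and we have not treated the synchronous
(Lipschitz) degrees that are also discussed in \cite{s23}. It would be interesting to
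know whether they have an equally short description by limits. Another natural
question is whether convergence in structures with more than two orders can simplify
the theory of forests with more deeply nested labels \cite{s12,km19}.

\begin{thebibliography}{99}

\bibitem{bb75} L.~Blum, M.~Blum. Toward a mathematical theory of inductive inference.
{\em Information and Control} 28 (1975), 125--155.

\bibitem{cd09} J.~Cabessa, J.~Duparc. A game theoretical approach to the algebraic
counterpart of the Wagner hierarchy, Parts I and II. {\em RAIRO Theoretical
Informatics and Applications} 43 (2009), 443--461 and 463--515.

\bibitem{cp99} O.~Carton, D.~Perrin. The Wagner hierarchy. {\em International Journal
of Algebra and Computation} 9 (1999), 597--620.

\bibitem{ccfl} A.~Casares, T.~Colcombet, N.~Fijalkow, K.~Lehtinen. From Muller to
parity and Rabin automata: optimal transformations preserving (history) determinism.
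arXiv:2305.04323.

\bibitem{gh82} Y.~Gurevich, L.~Harrington. Trees, automata, and games. In {\em Proc.\
STOC 1982}, 60--65.

\bibitem{he93} P.~Hertling. {\em Topologische Komplexit\"atsgrade von Funktionen mit
endlichem Bild}. Informatik-Berichte 152, FernUniversit\"at Hagen, 1993.

\bibitem{ke} A.~S.~Kechris. {\em Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{km19} T.~Kihara, A.~Montalb\'an. On the structure of the Wadge degrees of
bqo-valued Borel functions. {\em Transactions of the AMS} 371 (2019), 7885--7923.

\bibitem{ps24} V.~Podolskii, V.~Selivanov. Complexity aspects of the extension of
Wagner's hierarchy to $k$-partitions. In {\em Proc.\ NCMA 2024}; arXiv:2409.06977.

\bibitem{s08} V.~Selivanov. Fine hierarchy of regular aperiodic $\omega$-languages.
{\em International Journal of Foundations of Computer Science} 19 (2008), 649--675.

\bibitem{s11} V.~Selivanov. A fine hierarchy of $\omega$-regular $k$-partitions. In
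{\em Proc.\ CiE 2011}, LNCS 6735, 260--269.

\bibitem{s12} V.~Selivanov. Fine hierarchies via Priestley duality. {\em Annals of
Pure and Applied Logic} 163 (2012), 1075--1107.

\bibitem{s17} V.~Selivanov. Extending Wadge theory to $k$-partitions. In {\em Proc.\
CiE 2017}, LNCS 10307, 387--399.

\bibitem{s20} V.~Selivanov. Classifying $\omega$-regular aperiodic $k$-partitions. In
{\em Proc.\ DCFS 2020}, LNCS 12442, 193--205.

\bibitem{s23} V.~Selivanov. Wadge degrees of classes of $\omega$-regular
$k$-partitions. {\em Journal of Automata, Languages and Combinatorics} 28 (2023),
167--199; arXiv:2104.10358.

\bibitem{wad} W.~Wadge. {\em Reducibility and Determinateness on the Baire Space}.
PhD thesis, University of California, Berkeley, 1983.

\bibitem{wag79} K.~Wagner. On $\omega$-regular sets. {\em Information and Control} 43
(1979), 123--177.

\bibitem{z98} W.~Zielonka. Infinite games on finitely coloured graphs with
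applications to automata on infinite trees. {\em Theoretical Computer Science} 200
(1998), 135--183.

\end{thebibliography}

\end{document}
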